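\documentclass[11pt,a4paper]{article}
\usepackage[hmarginratio=1:1,bmargin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\K}{\mathrm{K}^\mathrm{M}}
\newcommand{\gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\car}{\mathrm{char}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\sy}[2]{\langle #1,#2\rangle}

\title{Symbols, central simple algebras and homogeneous spaces over complete discretely valued fields of dimension 2: short proofs}
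\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gille, Izquierdo and Lucchini Arteche established three facts about a complete discretely valued field $K$ of dimension $2$ with possibly imperfect residue field. We give simpler proofs of all three.
\begin{itemize}
\item The group $\K_2(K)/\ell$ consists of symbols for each prime $\ell\neq\car(K)$. This follows from one elementary approximation lemma, which also applies to $\Br(K)[\ell]$ for $\ell=\car(K)$.
\item Period and index agree over $K$. This becomes a corollary of the first point.
\item Torsors under semisimple simply connected $K$-groups are trivial. As in the original proof, general theorems reduce this to type $E_8$. We treat that type by a single argument for all characteristics, which assumes no earlier result on $E_8$-torsors.
\end{itemize}

\textbf{MSC Classes:} 11E72, 12G05, 16K50, 19F15, 20G10.

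\textbf{Keywords:} Milnor $\mathrm{K}$-theory, cyclic algebras, period-index problem, groups of type $E_8$, Serre's Conjecture II.
\end{abstract}

\section{Introduction}\label{sec intro}

When the residue field of a complete discretely valued field $K$ is imperfect, Brauer classes and torsors over $K$ need not be split by unramified extensions, and the classical methods no longer suffice. For $K$ of dimension $2$, Gille, Izquierdo and Lucchini Arteche \cite{GILA} overcame this difficulty. In this article we give shorter proofs, with fewer prerequisites, of their two main theorems (Theorems 1.1 and 1.3 of loc.~cit.) and of their period-index result.

\paragraph{Milnor $\mathrm{K}$-theory.} The first theorem says that a sum of symbols is again a symbol.

\begin{theorem}\label{thm symbols}
Let $K$ be a complete discretely valued field of dimension $\leq 2$ and let $\ell$ be a prime number.
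\begin{enumerate}[(i)]
\item If $\ell\neq\car(K)$, every element of $\K_2(K)/\ell$ is the class of a symbol.
\item If $\ell=\car(K)$, every element of $\Br(K)[\ell]$ is the class of a cyclic algebra of degree $\ell$.
\end{enumerate}
\end{theorem}

For $\car(K)=0$, part (i) is \cite[Thm.~1.1]{GILA}. Part (ii) is obtained there only for $\ell=2$. The proof of (i) in \cite{GILA} starts from Kato's computation \cite{Kato} of the graded pieces of $\K_2(K)/p$, where $p$ is the residue characteristic. It extends this computation to fields without $p$-th roots of unity, and then applies three absorption lemmas modelled on arguments of Saltman (cf.~\cite{LPS}).

We keep the idea of absorbing error terms one level at a time. However, only generators of the graded pieces are needed, and these come directly from the Steinberg relation. Neither Kato's theorem nor roots of unity appear. Moreover, if a symbol is written as $\{1-c,b\}$, then one condition on the pair $(c,b)$ covers every case, and one absorption lemma suffices (Lemma \ref{lem absorption}). The manipulations of symbols that we use are of the kind introduced by Kato in \cite{Kato1979}. Related computations, in both equal and mixed characteristic, can be found in \cite{Zhao}.

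\paragraph{Central simple algebras and the period-index problem.} The next statement is deduced in \cite[Prop.~3.3]{GILA} from Kato's work on wild division algebras \cite{Kato1979}. Here it follows from Theorem \ref{thm symbols} and the Merkurjev--Suslin theorem.

\begin{corollary}\label{cor per ind}
Over a complete discretely valued field of dimension $\leq 2$, the index of every Brauer class equals its period.
\end{corollary}

\paragraph{Homogeneous spaces.} The second theorem is the case of Serre's Conjecture II settled in \cite[Thm.~1.3]{GILA}. For perfect residue fields it is due to Bruhat and Tits \cite{BT3}.

\begin{theorem}\label{thm Serre II}
If $K$ is a complete discretely valued field of dimension $\leq 2$, then $H^1(K,G)=1$ for every semisimple simply connected $K$-group $G$.
\end{theorem}

Given Corollary \ref{cor per ind}, groups without factors of type $E_8$ are covered by earlier theorems on arbitrary fields of dimension $2$ (Theorem \ref{thm known}). We quote these exactly as \cite{GILA} does. Our proof is therefore not independent of the classification. The simplification concerns the type $E_8$, which those theorems leave open.

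Two separate arguments are given for $E_8$ in \cite{GILA}. In characteristic $0$, the authors bound the dimension of a large solvable extension of $K$ and invoke \cite[Lem.~9.3.2]{GilleLNM}. In positive characteristic, they descend from the maximal tame extension $K^\tame$, using \cite[Thm.~8.4.1]{GilleLNM}, \cite{GilleTame} and Galois descent of parahoric group schemes and of their unipotent radicals. We follow the second route in every characteristic, but we prove both of its steps directly, so that none of these results is needed.
\begin{itemize}
\item Over $K^\tame$, a torsor reduces to a subgroup $H$ whose torsors are classified by one Brauer class of prime period. This class is cyclic, so the torsor comes from a torus split by a cyclic extension of prime degree, and such torsors are easily trivialized (Proposition \ref{prop wild}). The conclusion is known from \cite[Thm.~8.4.1]{GilleLNM}. The use of Sylow subgroups of the Weyl group and of successive twists by subtori goes back to Harder \cite{Harder}, Chernousov \cite{Chernousov} and Gille \cite{GilleQD}.
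\item To come down to $K$, it suffices to find a Galois-stable alcove in the building of the split group (Proposition \ref{prop tame}). This is the method of \cite{BT3}, and the ramified half of the statement is contained in \cite{GilleTame}.
\end{itemize}

\subsection*{Outline of the article}
In \S\ref{sec prel} we fix the notation and state the general theorems that we quote. Theorem \ref{thm symbols} is proved in \S\ref{sec symbols}, Corollary \ref{cor per ind} in \S\ref{sec csa} and Theorem \ref{thm Serre II} in \S\ref{sec torsors}.

\section{Notations and Preliminaries}\label{sec prel}

From now on:
\begin{itemize}
\item $K$ is a complete discretely valued field of dimension $\leq 2$, with normalized valuation $v$, valuation ring $\cO_K$, maximal ideal $\m$ and uniformizer $\pi$;
\item $k$ is the residue field, $p\geq 1$ is its characteristic exponent, and $x\mapsto\bar x$ is the reduction map;
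\item reductive groups are connected, and cohomology with values in a non-smooth group is fppf cohomology.
\end{itemize}

\subsection{The residue field}

Dimension is meant in Kato's sense, as in \cite{GILA}. We have $\dim(K)=\dim(k)+1$ by \cite[Cor.~to Thm.~3]{Kato}. In view of \cite[Thm.~6.1.8, 9.2.4]{GS}, the hypothesis on $K$ therefore means that
\begin{equation}\label{eq dim}
[k:k^p]\leq p\quad\text{and}\quad \Br(k')=0\ \text{ for every finite extension } k'/k.
\end{equation}
It is inherited by the finite extensions of $K$. We fix $y\in\cO_K^\times$ with $k=k^p(\bar y)$, and we take $y=1$ if $k$ is perfect.

\begin{lemma}\label{lem residue}
The field $k$ has the following properties.
\begin{enumerate}[(i)]
\item For every extension $k'/k$ of prime degree, the norm $k'^\times\to k^\times$ is onto.
\item If $p>1$ and $a\in k^\times$, every $f\in k$ can be written as
\[f=x^p+ax+\sum_{r=1}^{p-1}x_r^p\,\bar y^r\qquad\text{with } x,x_r\in k.\]
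\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $k'/k$ is separable, apply \cite[II, \S3.1, Prop.~5]{SerreCG} to its Galois closure. Otherwise $k'=k^{1/p}$ and the norm is the $p$-th power map.

(ii) This is clear if $k$ is perfect. If not, then $\Omega^1_k=k\,d\bar y/\bar y$, and the exact forms are those whose coefficient lies in $\sum_{r=1}^{p-1}k^p\bar y^r$. By \cite[Thm.~9.2.4]{GS}, the group $\Br(k)[p]$ is the quotient of $\Omega^1_k$ by the exact forms and the forms $(x^p-x)\,d\bar y/\bar y$. Its vanishing is the case $a=-1$.

In general, put $k'=k(\theta)$ with $\theta^{p-1}=-a$. This extension is separable of degree prime to $p$. Apply the case $a=-1$ to $f/\theta^p\in k'$ and multiply by $\theta^p$ to get a solution over $k'$. Then apply $[k':k]^{-1}\mathrm{Tr}_{k'/k}$, which is $k$-linear and commutes with $p$-th powers.
\end{proof}

\subsection{Two theorems on torsors}

The first one is Steinberg's theorem \cite[Thm.~1.9]{SteinbergReg}, as extended to imperfect fields in \cite[8.6]{BS}.

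\begin{theorem}\label{thm Steinberg}
Over a field $k$ satisfying \eqref{eq dim}, every reductive group $M$ has a Borel $k$-subgroup, and $H^1(k,M)=1$.
\end{theorem}

The second one gathers \cite{BP,BFT} for the classical types, \cite[Cor.~6.0.3]{GilleLNM} for $G_2$ and $F_4$, and \cite[Thm.~8.1.5, 8.2.4, 8.3.2]{GilleLNM} for trialitarian $D_4$, $E_6$ and $E_7$.

\begin{theorem}\label{thm known}
Let $F$ be a field of dimension $\leq 2$ such that period equals index over every finite extension of $F$. Then $H^1(F,G)=1$ for every semisimple simply connected $F$-group $G$ without factors of type $E_8$.
\end{theorem}

\section{Symbols and Milnor $\mathrm{K}$-theory}\label{sec symbols}

This section contains the proof of Theorem \ref{thm symbols}. We use the basic properties of $\K_2$ and of its norm maps, for which we refer to \cite[Ch.~7]{GS}. Let $U\subseteq\K_2(K)$ be the subgroup generated by the symbols $\{w,b\}$ with $w\in1+\m$ and $b\in K^\times$.

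\begin{lemma}\label{lem level zero}
For every prime $\ell$, each element of $\K_2(K)$ is congruent modulo $\ell\K_2(K)+U$ to a symbol $\{u,\pi\}$ with $u\in\cO_K^\times$.
\end{lemma}

\begin{proof}
Since symbols are antisymmetric and $\{\pi,\pi\}=\{-1,\pi\}$, it is enough to show that $\{u,u'\}\in\ell\K_2(K)+U$ for all units $u,u'$. This is clear if $\bar u$ is an $\ell$-th power. Otherwise $L=K(\sqrt[\ell]{u})$ has degree $\ell$ and residue degree $\ell$ over $K$. By Lemma \ref{lem residue} (i), we have $u'\in N_{L/K}(z)(1+\m)$ for some $z\in L^\times$. Finally, $\{u,N_{L/K}(z)\}=\ell\,N_{L/K}\{\sqrt[\ell]{u},z\}$.
\end{proof}

If $\ell\neq p$, then $1+\m$ is $\ell$-divisible, and the lemma proves Theorem \ref{thm symbols}. So assume that $\ell=p>1$. To treat both characteristics together, we define an abelian group $A$, an abelian group $(D,\oplus)$ with $D\subseteq K$, and a pairing $D\times K^\times\to A$ as follows.
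\[
\begin{array}{c|c|c|c|c}
\car(K)& A & D & c\oplus c' & \sy{c}{b}\\ \hline
0 & \K_2(K)/p & \{c\in\cO_K:\bar c\neq 1\} & c+c'-cc' & \{1-c,b\}\\
p & \Br(K)[p] & K & c+c' & [c,b)
\end{array}
\]
Here $[c,b)$ is the class of the cyclic algebra attached to $b$ and to the equation $X^p-X=c$. In both cases $pA=0$, the pairing is bilinear, and
\begin{equation}\label{eq Steinberg}
\sy{c}{c}=0\qquad\text{for every } c\in D\smallsetminus\{0\}.
\end{equation}
In characteristic $p$, this relation holds because $c$ is the norm of $X$. The elements $\sy{c}{b}$ generate $A$. This follows from Lemma \ref{lem level zero} in characteristic $0$, and from \cite[Thm.~9.2.4, Prop.~9.2.5]{GS} in characteristic $p$. We shall prove that every element of $A$ is of the form $\sy{c}{b}$.

For $i\in\Z$, let $A^i\subseteq A$ be the subgroup generated by the $\sy{c}{b}$ with $v(c)\geq i$. Say that $i$ is \emph{admissible} if $\m^i\subseteq D$. This means $i\geq1$ in characteristic $0$, and it is no condition in characteristic $p$. For admissible $i$, the law $\oplus$ induces the usual addition on $\m^i/\m^{i+1}$. Moreover, for $0\neq c\in\m^i$ and $w\in1+\m$, we have
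\[\sy{c}{w}=\sy{c}{cw}\equiv\sy{cw}{cw}=0\pmod{A^{i+1}}.\]
Thus the pairing induces a bilinear map
\begin{equation}\label{eq graded}
\m^i/\m^{i+1}\times K^\times/(1+\m)\longrightarrow A^i/A^{i+1},
\end{equation}
which we use freely below.

Put $\epsilon=\frac{p\,v(p)}{p-1}$ in characteristic $0$ and $\epsilon=0$ in characteristic $p$.

\begin{lemma}\label{lem powers}
We have $A^i=0$ for $i>\epsilon$. If $i$ is admissible and divisible by $p$, then the following hold for all $x\in\cO_K$ and $b\in K^\times$.
\begin{enumerate}[(i)]
\item If $i<\epsilon$, then $\sy{\pi^ix^p}{b}\in A^{i+1}$.
\item If $i=\epsilon$, then $\sy{\pi^i(x^p+ax)}{b}=0$, where $a$ is a unit independent of $x$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i>\epsilon$, the elements of $1+\m^i$ are $p$-th powers in characteristic $0$ \cite[XIV, \S4, Prop.~9]{SerreCL}, and the elements of $\m^i$ have the form $z^p-z$ in characteristic $p$. This proves the first assertion.

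Now put $z=\pi^{i/p}x$. In characteristic $p$, we have $\sy{z^p-z}{b}=0$, which gives (i) and (ii) with $a=-1$. In characteristic $0$, we have
\[\sy{1-(1-z)^p}{b}=0\qquad\text{and}\qquad 1-(1-z)^p\equiv z^p+pz\pmod{pz^2\cO_K}.\]
The element $a=p\,\pi^{i/p-i}$ lies in $\m$ if $i<\epsilon$ and is a unit if $i=\epsilon$. Since $z^p+pz=\pi^i(x^p+ax)$, we get (i) and (ii).
\end{proof}

Say that a pair $(c,b)$ of elements of $K^\times$ is \emph{spanning} if every $d\in K^\times$ is congruent modulo $d\m$ to a sum of elements of valuation $v(d)$ of the form $x^pc^rb^s$, with $x\in K^\times$ and $r,s\in\Z$. This property depends only on the classes of $c$ and $b$ modulo $1+\m$. Since $[k:k^p]\leq p$, the following pairs are spanning:
\begin{equation}\label{eq pairs}
(c,y)\ \text{ with } p\nmid v(c),\qquad\qquad(\pi^iu,\pi)\ \text{ with } u\in\cO_K^\times,\ \bar u\notin k^p.
\end{equation}
Indeed, in either case one divides $d$ by a monomial of the same valuation, and expands the residue of the quotient over $k^p$ in powers of $\bar y$ or of $\bar u$.

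\begin{lemma}\label{lem generators}
Let $(c,b)$ be spanning and let $j$ be admissible. Every element of $A^j$ is congruent modulo $A^{j+1}$ to $\sy{e}{c}+\sy{f}{b}$ for some $e,f\in\m^j$.
\end{lemma}

\begin{proof}
By \eqref{eq graded}, the elements with this property form a subgroup. So it suffices to consider a generator $\sy{td}{d}$, with $t,d\in K^\times$ and $v(td)=j$. Write $d\equiv\sum_n d_n \pmod{d\m}$ as in the definition of a spanning pair. Using \eqref{eq Steinberg} twice, we get
\[\sy{td}{d}=-\sy{td}{t}\equiv-\sum_n\sy{td_n}{t}=\sum_n\sy{td_n}{d_n}\pmod{A^{j+1}}.\]
If $d_n=x^pc^rb^s$, then $\sy{td_n}{d_n}=r\sy{td_n}{c}+s\sy{td_n}{b}$.
\end{proof}

\begin{lemma}[Absorption]\label{lem absorption}
Let $(c,b)$ be spanning, with $c\in D$. Then every element $\alpha$ of $\sy{c}{b}+A^{v(c)+1}$ is of the form $\sy{c'}{b'}$.
\end{lemma}

\begin{proof}
Suppose that $\alpha\equiv\sy{c}{b}\pmod{A^j}$ for some $j>v(c)$. Such a $j$ is admissible, and we compute modulo $A^{j+1}$. By Lemma \ref{lem generators},
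\[\alpha\equiv\sy{c}{b}+\sy{e}{c}+\sy{f}{b}\qquad\text{with } e,f\in\m^j.\]
Write $c\oplus e=cw$, so that $w\in1+\m$. Then $0=\sy{c\oplus e}{cw}\equiv\sy{c}{w}+\sy{e}{c}$, and hence
\[\alpha\equiv\sy{c}{b/w}+\sy{f}{b}\equiv\sy{c\oplus f}{b/w}.\]
The new pair agrees with $(c,b)$ modulo $1+\m$, so we can repeat the argument with $j+1$ in place of $j$. After finitely many steps we have $A^j=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm symbols}]
Let $\alpha\in A$ be nonzero, and let $i\leq\epsilon$ be the integer such that $\alpha\in A^i\smallsetminus A^{i+1}$. All congruences are modulo $A^{i+1}$. By Lemma \ref{lem absorption}, it suffices to find a pair $(c,b)$ as in \eqref{eq pairs} with $v(c)=i$ and $\alpha\equiv\sy{c}{b}$.

If $i$ is not admissible, then $\car(K)=0$ and $i=0$. Lemma \ref{lem level zero} gives $\alpha\equiv\{u,\pi\}$ for a unit $u$, and $\bar u\notin k^p$ because $\alpha\notin A^1$. We take the pair $(1-u,\pi)$.

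Let now $i$ be admissible. Lemma \ref{lem generators}, applied to $(\pi,y)$, gives
\[\alpha\equiv\sy{e}{\pi}+\sy{f}{y}\qquad\text{with } e,f\in\m^i.\]
Modulo $\m^{i+1}$, both $e$ and $f$ are sums of monomials $z=x^p\pi^iy^r$ with $x\in\cO_K^\times$ and $0\leq r<p$. For such a monomial, \eqref{eq Steinberg} reads
\begin{equation}\label{eq monomial}
i\sy{z}{\pi}+r\sy{z}{y}=0.
\end{equation}

\emph{Case 1: $p\nmid i$.} By \eqref{eq monomial}, each $\sy{z}{\pi}$ is a multiple of $\sy{z}{y}$. So $\alpha\equiv\sy{c}{y}$ for some $c\in\m^i$, and $v(c)=i$ because $\alpha\notin A^{i+1}$. We take the pair $(c,y)$.

\emph{Case 2: $p\mid i$.} By \eqref{eq monomial}, we have $\sy{z}{y}=0$ whenever $r\neq0$. It follows that $\sy{f}{y}\equiv0$: use Lemma \ref{lem powers} (i) if $i<\epsilon$, and Lemmas \ref{lem powers} (ii) and \ref{lem residue} (ii) if $i=\epsilon$. Thus $\alpha\equiv\sy{e}{\pi}$. If $i=\epsilon$, this congruence is an equality and we are done. If $i<\epsilon$, the residue of $e/\pi^i$ is not in $k^p$, by Lemma \ref{lem powers} (i) again. We take the pair $(e,\pi)$.
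\end{proof}

\section{Period and index of central simple algebras}\label{sec csa}

The Merkurjev--Suslin theorem \cite[Thm.~8.6.5]{GS} states that, for a field $F$ containing a primitive $\ell$-th root of unity $\zeta_\ell$, the map $\K_2(F)/\ell\to\Br(F)[\ell]$ sending $\{a,b\}$ to the cyclic algebra $(a,b)_{\zeta_\ell}$ is bijective.

\begin{proof}[Proof of Corollary \ref{cor per ind}]
Let $\alpha\in\Br(K)$ have prime period $\ell$. If $\ell=\car(K)$ or $\zeta_\ell\in K$, then $\alpha$ is the class of a cyclic algebra of degree $\ell$, by Theorem \ref{thm symbols} and the statement just recalled. In the remaining case, we apply this over $K(\zeta_\ell)$, whose degree over $K$ is prime to $\ell$. So $\alpha$ always has index $\ell$.

For a class $\alpha$ of period $n>1$, we argue by induction on $n$, for all fields $K$ at once. Choose a prime $\ell\mid n$. The class $(n/\ell)\alpha$ is split by an extension $L/K$ of degree $\ell$. The period of $\alpha_L$ then divides $n/\ell$, and by induction so does its index. Hence the index of $\alpha$ divides $n$. Since the period always divides the index, they are equal.
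\end{proof}

For $\ell\neq p$, every element of $\Br(K)[\ell]$ is a cyclic class $(\chi,\pi)$, by the usual residue sequence and the vanishing of $\Br(k)$. Together with the first paragraph of the proof, this also recovers the cyclicity statement of \cite[Prop.~3.3]{GILA}.

\section{Homogeneous spaces}\label{sec torsors}

In this section we prove Theorem \ref{thm Serre II}. Let $G_0$ be the split group of type $E_8$ over $\Z$. Fix a split maximal torus $T_0$ and a Borel subgroup $B_0\supset T_0$, and let $W$ be the Weyl group. We first show that $G_0$-torsors become trivial over $K^\tame$, and then we descend to $K$.

\begin{proposition}\label{prop wild}
Let $p$ be a prime and let $F$ be a field whose absolute Galois group is a pro-$p$-group. Assume that:
\begin{enumerate}[(a)]
\item period equals index over $F$;
\item $H^1(F,G)=1$ for every semisimple simply connected $F$-group $G$ without factors of type $E_8$.
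\end{enumerate}
Then $H^1(F,G_0)=1$.
\end{proposition}

\begin{proof}
Choose a prime $\ell$ and split semisimple subgroups $J\subseteq H$ of $G_0$, both containing $T_0$, according to the following table.
\[
\begin{array}{c|c|c|c|c}
 & \ell & \text{type of } H & [W:W_H] & \text{type of } J\\ \hline
p\neq3,5 & 2 & D_8 & 3^3\cdot5 & 8A_1\\
p=3 & 3 & A_2+E_6 & 2^6\cdot5\cdot7 & 4A_2\\
p=5 & 5 & 2A_4 & 2^8\cdot3^3\cdot7 & 2A_4
\end{array}
\]
The group $H$ is obtained by removing a node with coefficient $\ell$ from the extended Dynkin diagram, so its simply connected cover $\widetilde H\to H$ has kernel $\mu_\ell$. Its Weyl group $W_H$ contains a $p$-Sylow subgroup of $W$. The simply connected cover of $J$ is $(\SL_\ell)^m$, with $m=8/(\ell-1)$.

\medskip
\emph{Step 1: reduction to $H$.} Let $\gamma\in H^1(F,G_0)$. The corresponding twisted group has a maximal $F$-torus, so $\gamma$ is represented by a cocycle with values in the normalizer of $T_0$. The image of this cocycle in $W$ is a $p$-group, which after conjugation lies in $W_H$. Hence $\gamma$ comes from a class $\eta\in H^1(F,H)$.

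By (b), applied to the twisted forms of $\widetilde H$, the boundary map
\[\delta:H^1(F,H)\longrightarrow H^2(F,\mu_\ell)=\Br(F)[\ell]\]
is injective. We may therefore assume that $\beta=\delta(\eta)$ is nonzero. By (a), it is split by a separable extension $L/F$ of degree $\ell$. As the Galois group of $F$ is a pro-$p$-group, we have $\ell=p$ and $L/F$ is cyclic.

\medskip
\emph{Step 2: reduction to a torus split by $L$.} Embed the norm one torus $S=R^1_{L/F}\gm$ in $\SL_p$ as a maximal torus. By Hilbert's Theorem 90, the group $H^2(F,S)$ injects into $H^2(F,R_{L/F}\gm)=\Br(L)$. So the inclusion $\mu_p\subset S$ sends $\beta$ to $0$.

Lift $(\SL_p)^m\to J\subseteq H$ to a homomorphism $\varphi:(\SL_p)^m\to\widetilde H$. Then $\widetilde T=\varphi(S^m)$ is a maximal torus of $\widetilde H$. Denoting by $T$ its image in $H$, we have an exact sequence
\[1\to\mu_p\to\widetilde T\to T\to1.\]
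The group $\varphi^{-1}(\mu_p)$ is the kernel of $(\SL_p)^m\to J$, so it lies in the centre $(\mu_p)^m$. The surjection $\varphi^{-1}(\mu_p)\to\mu_p$ splits, since both groups are diagonalizable and their character groups are $\F_p$-vector spaces. Thus the inclusion $\mu_p\to\widetilde T$ factors as
\[\mu_p\to(\mu_p)^m\subset S^m\xrightarrow{\ \varphi\ }\widetilde T,\]
and $\beta$ maps to $0$ in $H^2(F,\widetilde T)$. Hence $\beta$ is the boundary of a class $\xi\in H^1(F,T)$. Since $\delta$ is injective, $\xi$ maps to $\eta$, and therefore to $\gamma$.

\medskip
\emph{Step 3: the map $H^1(F,T)\to H^1(F,G_0)$ is trivial.} Let $X$ be the cocharacter lattice of $T$ and let $\sigma$ generate $\Gal(L/F)$. As $T$ is isogenous to $S^m$, the element $1+\sigma+\dots+\sigma^{p-1}$ kills $X$. So $X$ is a finitely generated torsion-free module over the Dedekind ring $\Z[\zeta_p]$, and hence a projective one.

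For each coroot $a$ of $(G_0,T)$, put $X_a=X\cap\Q(\zeta_p)a$ and let $T_a\subset T$ be the corresponding $F$-subtorus. The coroots lying in $X_a$ span $X_a\otimes\Q$, and they form a Galois-stable Levi subsystem. The derived group of a Levi subgroup of a simply connected group is simply connected. So this subsystem defines a semisimple simply connected $F$-subgroup $G_a\subset G_0$ of rank $p-1\leq4$, which is normalized by $T$ and has $T_a$ as a maximal torus.

The coroots generate $X$, so the map $\bigoplus_aX_a\to X$ is onto, and it splits by projectivity. Thus $\prod_aT_a\to T$ has a section, and $\xi=\sum_a\xi_a$ with $\xi_a$ in the image of $H^1(F,T_a)$.

Let $t$ be any cocycle with values in $T$. Twisting by $t$ does not change $T$, and it gives inclusions $T_a\subset{}_tG_a\subset{}_tG_0$. By (b), we have $H^1(F,{}_tG_a)=1$, so $\xi_a$ becomes trivial in $H^1(F,{}_tG_0)$. Through the twisting bijection, this says that $[t]+\xi_a$ and $[t]$ have the same image in $H^1(F,G_0)$. Adding the $\xi_a$ one at a time, we conclude that $\gamma=1$.
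\end{proof}

For the descent we only need the building of the split group. Let $L/K$ be a finite Galois extension with residue field $l$, and let $I\subset G_0(\cO_L)$ be the inverse image of $B_0(l)$. The following facts hold for any residue field; see \cite[\S2]{IM}, \cite[3.2.4]{BT1} and \cite[4.2.12, 4.6.33]{BT2}.
\begin{enumerate}[(B1)]
\item The group $G_0(L)\rtimes\Gal(L/K)$ acts on the building of $G_0$ over $L$, preserving the types of vertices. Each finite subgroup fixes a point, and hence a vertex.
\item The group $G_0(L)$ is transitive on alcoves. The standard alcove $C$ is fixed by $\Gal(L/K)$, and its stabilizer in $G_0(L)$ is $I$.
\item The alcoves having a given vertex $x$ correspond to the Borel $l$-subgroups of a split reductive $l$-group $M_x$. The stabilizer of $x$ in $G_0(L)\rtimes\Gal(L/K)$ acts semilinearly on $M_x$. The correspondence is compatible with this action and with unramified extensions of $L$.
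\end{enumerate}

\begin{proposition}\label{prop tame}
A $G_0$-torsor $E$ over $K$ that is trivial over a finite tamely ramified Galois extension $L/K$ is trivial.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a subgroup of $\Gal(L/K)$ and let $z:\Gamma\to G_0(L)$ be a cocycle representing $E$ over $L^\Gamma$. By (B1), the finite group $\{z_\sigma\sigma:\sigma\in\Gamma\}$ fixes a vertex $x$, and in this way $\Gamma$ acts on $M_x$. Suppose that $\Gamma$ stabilizes a Borel $l$-subgroup of $M_x$. By (B3) and (B2), the $z_\sigma\sigma$ then stabilize an alcove $gC$. Replacing $z_\sigma$ by $g^{-1}z_\sigma\sigma(g)$, we may then assume that $z$ takes its values in $I$. We use this observation twice.

\medskip
\emph{Step 1: $E$ is trivial over an unramified extension.} Let $\Gamma$ be the inertia group and put $K'=L^\Gamma$. Then $\Gamma$ is generated by an element $\sigma$ of order $e$ prime to $p$, and it acts trivially on $l$. So $\sigma$ is an $l$-automorphism of $M_x$. Its fixed scheme in the variety of Borel subgroups is nonempty \cite[Thm.~7.2]{SteinbergEnd}, and it is smooth because $e$ is invertible in $l$ \cite[Prop.~A.8.10]{CGP}. This scheme therefore has a point over a finite separable extension of $l$. Replace $L$ and $K'$ by their composita with a large enough finite unramified Galois extension of $K$, which does not change $\Gamma$. We may now assume that $z_\sigma\in I$.

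The image of $z_\sigma$ under $I\to T_0(l)$ has order dividing $e$. By Hensel's Lemma, it lifts to an element $t\in T_0(\cO_{K'})$ with $t^e=1$, and $\sigma\mapsto t$ defines a cocycle. The kernel $I^+$ of $I\to T_0(l)$ has a complete filtration by $\Gamma$-stable normal subgroups of $I$ whose successive quotients are $l$-vector spaces: filter the unipotent radical of $B_0(l)$ by the height of roots, and continue with the congruence subgroups. Since $e$ is invertible in $l$, these quotients have trivial $H^1$ for every action of $\Gamma$. By successive approximation, $H^1(\Gamma,{}_tI^+)=1$. So $z$ is cohomologous to the cocycle $t$, which is trivial in $H^1(\Gamma,T_0(L))$ by Hilbert's Theorem 90. Hence $E(K')\neq\emptyset$.

\medskip
\emph{Step 2: $E$ is trivial.} By Step 1, we may assume that $L/K$ is unramified. Take $\Gamma=\Gal(L/K)=\Gal(l/k)$. Then $M_x$ descends to a reductive $k$-group, which has a Borel subgroup by Theorem \ref{thm Steinberg}. So we may assume that $z$ takes its values in $I\subset G_0(\cO_L)$. By Galois descent along $\cO_L/\cO_K$, the torsor $E$ extends to a $G_0$-torsor over $\cO_K$. Its special fibre has a $k$-point, again by Theorem \ref{thm Steinberg}, and this point lifts to $\cO_K$ by smoothness.
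\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Serre II}]
By Corollary \ref{cor per ind} and Theorem \ref{thm known}, the statement holds for groups without factors of type $E_8$, over $K$ and over each of its finite extensions.

In general, $G$ is a product of Weil restrictions of absolutely almost simple simply connected groups along finite separable extensions. By Shapiro's Lemma, we may assume that $G$ is of type $E_8$. Then $G$ is the twist of $G_0=\mathrm{Aut}(G_0)$ by a $G_0$-torsor, so it suffices to show that $H^1(K,G_0)=1$.

If $p=1$, the field $K^\tame$ is separably closed. If $p>1$, its absolute Galois group is a pro-$p$-group, and it inherits conditions (a) and (b) of Proposition \ref{prop wild} from the finite extensions of $K$ that it contains. In both cases $H^1(K^\tame,G_0)=1$. Every $G_0$-torsor over $K$ is therefore trivial over a finite tamely ramified Galois extension, and Proposition \ref{prop tame} concludes the proof.
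\end{proof}

\end{document}
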